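\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}

\begin{document}
\title{Parity and Gorenstein toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Hibi proved that several classes of Gorenstein toric rings
attached to finite graphs have unimodal $h$-vectors. We give a short proof
that applies to every normal Gorenstein toric ring. It simplifies a recent
argument of Hibi and Miyashita: a grading by exponents modulo $2$ and a
degree count replace derivations, Frobenius splittings and canonical modules.
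\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $K$ and a $d$-dimensional convex polytope $\PP\subset\RR^N$ with
vertices in $\ZZ^N$. Let $V\subset\ZZ^{N+1}$ consist of the vectors $(a,1)$
with $a$ a vertex of $\PP$. Write $M$, $L$ and $C$ for the monoid, the group
and the real cone generated by $V$. The \emph{toric ring} $K[\PP]$ is the
monoid algebra $K[M]=\bigoplus_{m\in M}Kx^m$, graded by the last coordinate of
$m$. It is normal exactly when $M=C\cap L$. Its Hilbert series does not depend
on $K$ and has the form
\[
h(\lambda)/(1-\lambda)^{d+1},\qquad
h(\lambda)=h_0+h_1\lambda+\dots+h_s\lambda^s,\quad h_s\ne0 .
\]
For Gorenstein $K[\PP]$ the \emph{$h$-vector} $(h_0,\dots,h_s)$ is symmetric,
so it is unimodal if and only if $h_i\le h_{i+1}$ whenever $2i<s$.

The main result of Ohsugi and Hibi \cite[Corollary 3.2]{OH06} is unimodality
for the Gorenstein toric rings of stable polytopes of perfect graphs, of edge
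polytopes of $2$-connected bipartite graphs, and of certain other compressed
edge polytopes. They determine the Gorenstein cases \cite[Theorem 2.1]{OH06}
and find a special simplex in each \cite[Theorem 3.1]{OH06}. A theorem of
Athanasiadis \cite{Ath} then reduces the problem to the $g$-theorem for
simplicial polytopes. Bruns and R\"omer \cite{BR} extended this reduction to
all Gorenstein polytopes with a regular unimodular triangulation.

A second technique, due to Papadakis and Petrotou \cite{PP}, uses linear forms
with indeterminate coefficients in characteristic $2$. With it, Adiprasito,
Papadakis, Petrotou and Steinmeyer \cite{APPS,APP} removed the need for a
triangulation. Their proof rests on identities for the volume map, which are
developed further in \cite{AKOPP1,AKOPP2}. The simplest proof we know is that
of Hibi and Miyashita \cite[Sections 2 and 3]{HM}, which avoids the volume map
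and also covers nearly Gorenstein rings. They multiply a relation by the
product of the parameters, so that it falls into the ideal generated by their
squares. They then differentiate with respect to the coefficients, apply a
Frobenius splitting extended to the function field, and use duality to obtain
two injections, into and out of a reduction of the canonical module.

The present proof is a simplification of theirs. The results are known, and
the opening multiplication and the overall plan appear in
\cite[Lemma 3.3]{HM}. We make two changes.
\begin{itemize}
\item An ideal generated by squares is homogeneous for the grading by
exponents modulo $2$. Comparing homogeneous components does the work of both
the derivations and the splitting. (Taking the component of parity zero is the
familiar toric splitting, but no map has to be constructed or extended.)
\item We cancel the superfluous monomials \emph{before} taking a square root,
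by a degree count modulo the squares of the parameters. The canonical module,
its inverse and the second injection then disappear.
\end{itemize}
The whole argument consists of Lemmas \ref{socle} and \ref{parity} and
Theorem \ref{main}. It uses only textbook facts on Gorenstein rings, and
Remark \ref{scratch} shows how to do without those too.
Section 1 recalls the polytopes. Section 2 derives Theorems 2.1 and 3.1 of
\cite{OH06} from a standard criterion, so that all the theorems proved there
are recovered. These two theorems are not needed for unimodality.

\section{Polytopes attached to a finite graph}

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. For $W\subset[n]$, let
$\rho(W)\in\RR^n$ be the indicator vector of $W$, let $N(W)$ be the set of
neighbours of its elements, and put $z(W)=\sum_{i\in W}z_i$. The \emph{edge
polytope} $\PP_G$ is the convex hull of the vectors $\rho(e)$ with $e$ an
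edge; when discussing it we assume that $G$ has an edge. The \emph{stable
polytope} $\QQ_G$ is the convex hull of the vectors $\rho(W)$ with $W$ stable,
that is, containing no edge.

The \emph{odd cycle condition} asks that any two disjoint odd cycles of $G$ be
joined by an edge. For a nonempty stable set $T$, let $B_T$ be the bipartite
graph on $T\cup N(T)$ formed by the edges meeting $T$, and let $G^T$ be the
subgraph of $G$ induced on the remaining vertices. Two types of connected
graph are considered in \cite{OH06}.
\begin{itemize}
\item[(A)] $G$ satisfies the odd cycle condition, and for each vertex $i$
every component of $G-i$ contains an odd cycle. Here $T$ is called
\emph{fundamental} if $B_T$ is connected and every component of the possibly
empty graph $G^T$ contains an odd cycle.
\item[(B)] $G$ is bipartite with parts $V_1,V_2$, and every $G-i$ is
connected. Here $T$ is called \emph{fundamental} if $T\subset V_1$, the graph
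$B_T$ is connected, and $G^T$ is connected and has an edge.
\end{itemize}

\begin{Theorem}[\cite{OH98}; for normality also \cite{SVV}]\label{edge}
For connected $G$, the ring $K[\PP_G]$ is normal if and only if $G$ satisfies
the odd cycle condition. If $G$ has type {\rm(A)} or {\rm(B)}, the facets of
$C$ are the faces defined by $z_i\ge0$ for $i\in[n]$ and by
$f_T:=z(N(T))-z(T)\ge0$ for fundamental $T$.
\end{Theorem}

A graph is \emph{perfect} if each of its induced subgraphs has chromatic
number equal to the size of its largest clique.

\begin{Theorem}[{\cite[Theorem 3.1]{Chv}, \cite[Example 1.3]{OH01}}]
\label{stable}
If $G$ is perfect, then $K[\QQ_G]$ is normal, and the facets of $C$ are the
faces defined by $z_i\ge0$ for $i\in[n]$ and by $z_{n+1}-z(W)\ge0$ for maximal
cliques $W$.
\end{Theorem}

\section{Gorenstein toric rings and special simplices}

Each facet $F$ of $C$ has a \emph{support form} $\sigma_F$: the surjective
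homomorphism $L\to\ZZ$ that is zero on $F\cap L$ and nonnegative on $M$. The
next statement is due to Hochster, Danilov and Stanley; see
\cite[Theorem 6.3.5]{BH} and \cite[Lemma 2]{BR}.

\begin{Theorem}\label{criterion}
A normal toric ring $K[\PP]$ is Cohen--Macaulay. It is Gorenstein if and only
if some $c\in M$ satisfies $\sigma_F(c)=1$ for all facets $F$. In particular,
this property does not depend on $K$.
\end{Theorem}

It is routine to apply this to graphs; compare \cite[Theorem 2.2]{FM} for
part (b) below.

\begin{Theorem}\label{graphs}
{\rm(a)} Let $G$ have type {\rm(A)} or {\rm(B)}. Then $K[\PP_G]$ is Gorenstein
if and only if $G$ has a perfect matching and every fundamental set $T$
satisfies
\[
\begin{cases}
|N(T)|=|T|+1&\text{if }T\cup N(T)\ne[n],\\
|T|=n/2-1&\text{if }T\cup N(T)=[n].
\end{cases}
\]

{\rm(b)} Let $G$ be perfect. Then $K[\QQ_G]$ is Gorenstein if and only if the
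maximal cliques of $G$ all have the same size.
\end{Theorem}

\begin{proof}
(a) We omit the last coordinate of a point of $L$, which is half the sum of
the others. Each $z_i$ takes the value $1$ on some edge, so it is a support
form. Thus the only candidate for $c$ is $\rho([n])$, and this vector lies in
$M$ exactly when $G$ has a perfect matching. Let $T$ be fundamental. If
$T\cup N(T)\neq[n]$, some edge leaves $T\cup N(T)$. On it $f_T=1$, so $f_T$ is
a support form. Otherwise $G$ has type (A), and $f_T$ takes only the values
$0$ and $2$ on edges. The value $2$ occurs because $G$ is not bipartite, so
the support form is $f_T/2$. Since $f_T(\rho([n]))=|N(T)|-|T|$, Theorem
\ref{criterion} gives the stated conditions.

(b) Here $L=\ZZ^{n+1}$, and the forms in Theorem \ref{stable} are the support
forms. They all equal $1$ at $c$ exactly when $c=(1,\dots,1,q)$ and every
maximal clique has $q-1$ elements. Such a point lies in $C\cap L=M$.
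\end{proof}

A simplex spanned by vertices of $\PP$ is \emph{special} \cite{Ath} if every
facet of $\PP$ misses exactly one of its vertices. The following argument is
contained in \cite[Section 2]{BR}.

\begin{Theorem}\label{special}
If $K[\PP]$ is normal and Gorenstein, then $\PP$ has a special simplex. This
applies to all the Gorenstein cases of Theorem \ref{graphs}.
\end{Theorem}

\begin{proof}
Write $c=v_1+\dots+v_q$ with $v_i\in V$. For each facet $F$, the nonnegative
integers $\sigma_F(v_i)$ add up to $1$, so $F$ misses exactly one $v_i$. As
$C$ is pointed, each $v_i$ is missed by some facet $F_i$. Then
$\sigma_{F_i}(v_j)=\delta_{ij}$, so the $v_i$ are linearly independent.
\end{proof}

\section{Unimodal $h$-vectors}

Let $K[\PP]$ be normal and Gorenstein, and put $r=d+1$. Take indeterminates
$t_{j,v}$ for $0\le j\le r$ and $v\in V$, and let $k$ be the field they
generate over $\FF_2$. By Theorem \ref{criterion}, the domain $R=k[M]$ is
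Gorenstein. Put
\[
\theta_j=\sum_{v\in V}t_{j,v}x^v\quad(0\le j\le r),\qquad
I=(\theta_1,\dots,\theta_r),\qquad J=(\theta_1^2,\dots,\theta_r^2).
\]
The forms $\theta_1,\dots,\theta_r$ are a system of parameters. Indeed, by
Noether normalization some $r$ linear forms generate an ideal containing some
$R_e$. This is the nonvanishing of a minor that is a polynomial over $\FF_2$
in their coefficients, so it persists for indeterminate coefficients. As $R$
is Cohen--Macaulay, the Hilbert series of $R/I$ and $R/J$ are $h(\lambda)$ and
$(1+\lambda)^rh(\lambda)$.

\begin{Lemma}\label{socle}
If $w\in R$ is homogeneous of degree less than $s$ and $wR_{r+1}\subset J$,
then $w\in J$.
\end{Lemma}

\begin{proof}
The Artinian ring $R/J$ is Gorenstein, so its socle lies in its top degree
$s+r$. Suppose $w\notin J$, and multiply $w$ by generators $x^v$ for as long
as the product stays outside $J$. After at most $r$ steps we reach a nonzero
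socle element, and its degree is less than $s+r$. This is impossible.
\end{proof}

The squarefree monomials in the $t_{j,v}$ form a basis of $k$ over its
subfield of squares, since $f/g=fg/g^2$. Hence $R$ has a second grading, in
which $\gamma^2t^\alpha x^m$, with $\gamma\in k$, is homogeneous of
\emph{parity}
\[
(\alpha\bmod 2,\ m\bmod 2L).
\]
The elements of parity zero are exactly the squares in $R$. This is because
squaring is additive and, by normality, $M\cap2L=2M$.

\begin{Lemma}\label{parity}
{\rm(a)} The parity components of an element of $J$ belong to $J$.

{\rm(b)} If $u^2\in J$, then $u\in I$.
\end{Lemma}

\begin{proof}
Part (a) holds because the generators of $J$ have parity zero. For (b), write
$u^2=\sum_{j=1}^r\theta_j^2w_j$ and take components of parity zero. This
replaces each $w_j$ by a square $u_j^2$, and so $u=\sum_{j=1}^r\theta_ju_j$.
\end{proof}

\begin{Theorem}\label{main}
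The $h$-vector of a normal Gorenstein toric ring is unimodal.
\end{Theorem}

\begin{proof}
Let $2i<s$. To prove $h_i\le h_{i+1}$, we show that multiplication by
$\theta_0$ embeds $(R/I)_i$ in $(R/I)_{i+1}$. Suppose that $u\in R_i$ and
$\theta_0u\in I$. Since $\theta_1\cdots\theta_rI\subset J$, the ideal $J$
contains
\[
u^2\theta_0\theta_1\cdots\theta_r
=\sum_{v_0,\dots,v_r\in V}t_{0,v_0}\cdots t_{r,v_r}\,x^{v_0+\dots+v_r}\,u^2 .
\]
The summands have different parities, because the monomials
$t_{0,v_0}\cdots t_{r,v_r}$ are squarefree and distinct. By Lemma
\ref{parity}(a) each summand lies in $J$, that is, $u^2R_{r+1}\subset J$. Now
Lemma \ref{socle} gives $u^2\in J$, and Lemma \ref{parity}(b) gives $u\in I$.
\end{proof}

Theorems \ref{edge} and \ref{stable} supply normality, so we obtain
\cite[Corollary 3.2]{OH06}, without its hypothesis that the edge polytope be
compressed.

\begin{Corollary}\label{cor}
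{\rm(a)} Let $G$ be a connected graph satisfying the odd cycle condition, for
instance one of type {\rm(A)} or {\rm(B)}. If $K[\PP_G]$ is Gorenstein, its
$h$-vector is unimodal.

{\rm(b)} Let $G$ be perfect. If $K[\QQ_G]$ is Gorenstein, its $h$-vector is
unimodal.
\end{Corollary}

The proof also identifies $h_i-h_{i-1}$, for $1\le i\le s/2$, with the Hilbert
function of the standard graded algebra $R/(\theta_0,\dots,\theta_r)$. By the
theorem of Billera and Lee \cite{BL}, the $h$-vector is therefore that of a
simplicial polytope, as it is on the route through \cite{Ath}.

\begin{Remark}\label{scratch}
The two textbook facts used about $R$ have short direct proofs, which need
only the normality of $M$ and the symmetry of $h(\lambda)$. Thus Theorem
\ref{main} can be made independent of Theorem \ref{criterion}.

(1) \emph{The sequence $\theta_1,\dots,\theta_r$ is regular.} We follow the
colon-capturing argument of Hochster and Huneke \cite{HH}. The domain $R$ is
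finite over the polynomial ring $S=k[\theta_1,\dots,\theta_r]$. Choose a free
$S$-submodule $E\subset R$ and $0\ne g\in S$ with $gR\subset E$. After
scaling, $g$ is a sum of distinct monomials in $t$ and $x$; let
$\mu=t^\alpha x^m$ be one of them. Suppose
$\theta_{j+1}u\in(\theta_1,\dots,\theta_j)$. Raise this relation to a power
$Q=2^e$ and multiply by $g$. Since $E$ is free, we get
$gu^Q=\sum_{l\le j}\theta_l^Qw_l$ with $w_l\in E$.

Grade $R$ as before, but modulo $Q$. Take $Q$ so large that the monomials of
$g$ have distinct residues and $Q>\sigma_F(m)$ for all $F$. If $m+Qb\in M$
with $b\in L$, then every $\sigma_F(b)>-1$, so $b\in M$. Hence every element
with the residue of $\mu$ is $\mu$ times a $Q$th power. Comparing components
gives $\mu u^Q=\sum_{l\le j}\theta_l^Q\mu u_l^Q$, and so
$u\in(\theta_1,\dots,\theta_j)$.

(2) \emph{The socle of $R/J$ lies in degree $D=s+r$.} This is a case of
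Stanley's theorem \cite[Theorem 4.4]{Sta}. By (1), $R$ is free over
$S'=k[\theta_1^2,\dots,\theta_r^2]$. The degrees $d_a$ of a homogeneous basis
$(e_a)$ are enumerated by $(1+\lambda)^rh(\lambda)$, so they are symmetric
about $D/2$. Let $\tau\colon R\to S'$ be the coordinate of the basis element
of degree $D$. The determinant of $(\tau(e_ae_b))$ is nonzero, because
$R\otimes_{S'}\operatorname{Frac}S'$ is a field. It is homogeneous of degree
$\sum_a(2d_a-D)=0$, so it is a unit. Hence $\tau$ induces a nondegenerate
pairing on $R/J$, under which degree $i$ pairs with degree $D-i$. No nonzero
element of degree less than $D$ can then lie in the socle.
\end{Remark}

We finish with a graph that is covered by Corollary \ref{cor} but not by
\cite[Corollary 3.2]{OH06}.

\begin{Example}
Join the triangles $123$ and $456$ by the edges $25$ and $36$. The resulting
graph $G$ has type (A) and has the perfect matching $12,36,45$. Its
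fundamental sets are $\{1\}$ and $\{4\}$, each with two neighbours, and the
stable pairs $T\neq\{1,4\}$, each with $T\cup N(T)=[6]$. So $K[\PP_G]$ is
Gorenstein by Theorem \ref{graphs}; its $h$-vector is $(1,2,2,1)$. The support
form $f_{\{1\}}$ takes the value $2$ on the edge $23$. Pulling the
corresponding vertex first therefore gives a triangulation that is not
unimodular, and $\PP_G$ is not compressed.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AKOPP1} K. Adiprasito, E. Katz, R. Oba, S. Papadakis and V. Petrotou,
Frobenius identities for the volume map on Cohen--Macaulay rings,
arXiv:2605.02479.

\bibitem{AKOPP2} K. Adiprasito, E. Katz, R. Oba, S. Papadakis and V. Petrotou,
Parseval--Rayleigh theory and Lefschetz properties of $F$-pure rings,
arXiv:2612.41352.

\bibitem{APP} K. Adiprasito, S. Papadakis and V. Petrotou, Lattice polytopes
and semigroup algebras: generic Lefschetz properties and Hodge--Riemann
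relations, preprint, 2025.

\bibitem{APPS} K. Adiprasito, S. Papadakis, V. Petrotou and J. Steinmeyer,
Beyond positivity in Ehrhart theory, arXiv:2210.10734.

\bibitem{Ath} C. A. Athanasiadis, Ehrhart polynomials, simplicial polytopes,
magic squares and a conjecture of Stanley, \emph{J. Reine Angew. Math.}
\textbf{583} (2005), 163--174.

\bibitem{BL} L. J. Billera and C. W. Lee, A proof of the sufficiency of
McMullen's conditions for $f$-vectors of simplicial convex polytopes,
\emph{J. Combin. Theory Ser. A} \textbf{31} (1981), 237--255.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{BR} W. Bruns and T. R\"omer, $h$-vectors of Gorenstein polytopes,
\emph{J. Combin. Theory Ser. A} \textbf{114} (2007), 65--76.

\bibitem{Chv} V. Chv\'atal, On certain polytopes associated with graphs,
\emph{J. Combin. Theory Ser. B} \textbf{18} (1975), 138--154.

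\bibitem{FM} A. Ficarra and S. Moradi, Sortable simplicial complexes and their
associated toric rings, arXiv:2412.10113.

\bibitem{HM} T. Hibi and S. Miyashita, Standard graded nearly Gorenstein
Ehrhart rings have unimodal $h$-vectors, arXiv:2611.31151.

\bibitem{HH} M. Hochster and C. Huneke, Tight closure, invariant theory, and
the Brian\c{c}on--Skoda theorem, \emph{J. Amer. Math. Soc.} \textbf{3} (1990),
31--116.

\bibitem{OH98} H. Ohsugi and T. Hibi, Normal polytopes arising from finite
graphs, \emph{J. Algebra} \textbf{207} (1998), 409--426.

\bibitem{OH01} H. Ohsugi and T. Hibi, Convex polytopes all of whose reverse
lexicographic initial ideals are squarefree, \emph{Proc. Amer. Math. Soc.}
\textbf{129} (2001), 2541--2546.

\bibitem{OH06} H. Ohsugi and T. Hibi, Special simplices and Gorenstein toric
rings, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 718--725.
Numbering as in arXiv:math/0503666.

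\bibitem{PP} S. Papadakis and V. Petrotou, The characteristic 2 anisotropicity
of simplicial spheres, arXiv:2012.09815.

\bibitem{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal, The integral
closure of subrings associated to graphs, \emph{J. Algebra} \textbf{199}
(1998), 281--289.

\bibitem{Sta} R. P. Stanley, Hilbert functions of graded algebras,
\emph{Adv. Math.} \textbf{28} (1978), 57--83.

\end{thebibliography}
\end{document}
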